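\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm c}}
\newcommand{\uvol}{\overline{\mathrm{vol}}}
\newcommand{\lvol}{\underline{\mathrm{vol}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\re}{Re}

\title{Counterexamples to the bounded mass and\\ positive volume properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

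\begin{document}
\maketitle

\begin{abstract}
Xia and Zhang found a Hopf threefold on which the Monge--Amp\`ere masses
$\int_X(\omega+\ddc\varphi)^n$ of a Hermitian form are unbounded. We prove
that this happens on every Hopf manifold and every compact Vaisman manifold
of dimension $n\ge3$. In the Vaisman case the supremum of the masses over
potentials of oscillation at most $M$ has exact order $M^{(n-2)/2}$. We also
show that the masses can tend to zero, which settles the remaining half of a
problem of Guedj--Lu. This occurs on the Iwasawa manifold and on an open set
of Calabi--Eckmann threefolds. On the square of a standard Hopf surface,
every positive real number is a mass.
\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$ with a
Hermitian form $\omega$. Write $\omega_\varphi=\omega+\ddc\varphi$, and let
$\cH(\omega)$ be the set of smooth real functions $\varphi$ with
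$\omega_\varphi>0$. Since $\cH(\omega)$ is convex, the set of masses
\[
 \cM(\omega)=\Bigl\{\int_X\omega_\varphi^n:\varphi\in\cH(\omega)\Bigr\}
\]
is a subinterval of $(0,+\infty)$. It is a single point when $\omega$ is
K\"ahler, and much of global pluripotential theory rests on this fact
\cite{GZ17}.

Monge--Amp\`ere equations can also be solved for non-closed $\omega$
\cite{TW10}, and the endpoints $\lvol(\omega)=\inf\cM(\omega)$ and
$\uvol(\omega)=\sup\cM(\omega)$ then govern how much of the K\"ahler theory
survives \cite{GL22,BGL}. One says that $X$ has the \emph{bounded mass
property} if $\uvol(\omega)<+\infty$, and the \emph{positive volume
property} if $\lvol(\omega)>0$. Guedj--Lu proved that neither property
depends on $\omega$ \cite[Theorem A]{GL22}. They asked whether either one
can fail, and the problem is taken up again in \cite{AGL23,BGL}.

Both properties hold on surfaces, in the Fujiki class, and on threefolds
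with a pluriclosed metric \cite{GL22,AGL23}. The first counterexample is due
to Xia--Zhang \cite{XZ26}, who proved that $\uvol(\omega)=+\infty$ on
$(\C^3\setminus\{0\})/\langle z\mapsto\ee^{-1}z\rangle$. By
\cite[Theorem A]{AGL23}, the same then holds on every manifold containing
this threefold. Their proof uses the elliptic fibration over $\PP^2$, which a
general Hopf threefold does not have, and the lower bound it gives is
logarithmic in the oscillation of the potential. Their threefold has the
positive volume property, and to our knowledge no manifold without that
property was known.

Our first result removes the fibration from the hypotheses and finds the
true rate of growth. A \emph{Hopf manifold} is a compact complex manifold
with universal cover $\C^m\setminus\{0\}$, $m\ge2$. Put
\[
 \uvol_M(\omega)=\sup\Bigl\{\int_X\omega_\varphi^n:
 \varphi\in\cH(\omega),\ \sup_X\varphi-\inf_X\varphi\le M\Bigr\}.
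\]

\begin{theorem}\label{thm:hopf}
Let $X$ be a Hopf manifold, or a compact connected complex submanifold of
one, with $n=\dim X\ge3$. For every Hermitian form $\omega$ on $X$ there is
$C>0$ such that
\[
 \uvol_M(\omega)\ge C^{-1}M^{(n-2)/2}\qquad\text{for all }M\ge1.
\]
In particular the bounded mass property fails on $X$. If $X$ admits a
Vaisman metric, then also $\uvol_M(\omega)\le CM^{(n-2)/2}$ for all $M\ge1$.
\end{theorem}

Every compact locally conformally K\"ahler manifold with potential of
dimension at least three embeds in a Hopf manifold, by a theorem of
Ornea--Verbitsky \cite{OV10,OV24}. Theorem~\ref{thm:hopf} therefore applies
to all of them, and in particular to all compact Vaisman manifolds of
dimension at least three. The two-sided estimate covers all diagonal Hopf
manifolds of these dimensions. On the threefold of \cite{XZ26} it reads
$\uvol_M(\omega)\asymp\sqrt M$.

The second result determines the whole interval $\cM(\omega)$ on a family of
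threefolds, and disproves the universal positive volume property. Let
$E=\C/\Lambda$ be an elliptic curve and let
$a_1,a_2\in(2\pi\ii)^{-1}\Lambda$. Denote by $X(a_1,a_2)$ the quotient of
$(\C^2\setminus\{0\})^2\times E$ by the action
\[
 (z,z',w)\longmapsto(s_1z,\ s_2z',\ w-a_1\log s_1-a_2\log s_2),
 \qquad(s_1,s_2)\in(\C^*)^2.
\]
It is a principal $E$-bundle over $\PP^1\times\PP^1$. The \emph{Iwasawa
manifold} is the quotient of $\C^3$ by the maps
\[
 (\xi_1,\xi_2,w)\longmapsto(\xi_1+c_1,\ \xi_2+c_2,\ w+c_1\xi_2+c_3),
 \qquad c_1,c_2,c_3\in\Z[\ii].
\]
Each of these threefolds has a standard Hermitian form $\omega$, given by
\eqref{eq:omega} below.

\begin{theorem}\label{thm:three}
Put $v_0=\int_X\omega^3$.
\begin{enumerate}
\item[(1)] On $X=X(a_1,a_2)$ one has
\[
 \cM(\omega)=
 \begin{cases}
 [v_0,+\infty)&\text{if }\re(a_1\bar a_2)>0,\\
 \{v_0\}&\text{if }\re(a_1\bar a_2)=0,\\
 (0,v_0]&\text{if }\re(a_1\bar a_2)<0.
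 \end{cases}
\]
\item[(2)] On the Iwasawa manifold one has $\cM(\omega)=(0,v_0]$.
\end{enumerate}
In particular the positive volume property fails on some threefolds which
have the bounded mass property.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(1)] Let $S=(\C^2\setminus\{0\})/\langle z\mapsto\ee^{-1}z\rangle$ and
$n\ge4$. Every Hermitian form $\omega$ on $S\times S\times\PP^{n-4}$
satisfies $\cM(\omega)=(0,+\infty)$.
\item[(2)] For $\operatorname{Im}\tau>0$, let
$X_\tau=(\C^2\setminus\{0\})^2/\{(\ee^s,\ee^{\tau s}):s\in\C\}$ be the
Calabi--Eckmann structure on the product of two $3$-spheres. Then $X_\tau$
has the bounded mass property if and only if $\re\tau\ge0$, and the positive
volume property if and only if $\re\tau\le0$.
\end{enumerate}
\end{corollary}

Thus neither property is preserved by products or by small deformations, and
each fails on a simply connected threefold. Since $S\times S$ has a
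pluriclosed metric, the theorem on pluriclosed threefolds quoted above does
not extend to dimension four. We do not know whether both properties can
fail on the same threefold.

\subsection*{Strategy of the proof}

For Theorem~\ref{thm:hopf} we produce, for each large integer $R$, a
function $V$ with $\ddc V\ge-C\omega$ and with one pole, of type
\[
 \max\bigl(\eta\log|\zeta_1|,\ R\log|\zeta_2|,\dots,R\log|\zeta_n|\bigr),
 \qquad\eta\asymp1/R.
\]
This pole carries a mass of order $R^{n-2}$, which survives truncation at
depth of order $R^2$. The function $V$ is the sum of the translates of a
function supported on about $R$ fundamental domains of a cyclic cover. Each
domain contributes one unit to the large weight $R$. The small weight $\eta$
sits on a hypersurface whose translates are disjoint, and this keeps $C$
independent of $R$. The upper bound comes from an induction on mixed masses.

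On the threefolds of Theorem~\ref{thm:three} the mass equals
$v_0+6\kappa\cE(\varphi)$, where $\kappa$ is a constant and $\cE$ is the
Dirichlet energy along the elliptic fibers. For $\kappa>0$ we show that
$\cE$ is unbounded. For $\kappa<0$ the identity forces $\cE$ to be bounded,
and we study the extremal function of a polydisc of radius $\ee^{-N^2}$ in
the fiber direction. Its mass is at most a constant times the product of its
three logarithmic slopes. The energy bound makes the fiber slope $O(1/N)$,
while the geometry of the horizontal slices makes the product of the other
two $O(N/\log N)$.

Several ideas are borrowed. The reduction to a fiberwise energy is that of
\cite{XZ26}, and the underlying integration by parts appears in
\cite{AGL23}. Also from \cite{XZ26} come the use of a small multiple of a
Green function, switched off over a long range of a logarithmic coordinate,
and the correction by a function on the base. The slopes are finite-scale
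versions of Kiselman's directional Lelong numbers \cite[Chapter III]{Dem}.
The role of the sign of $\re(a_1\bar a_2)$, and the homogeneous barrier of
Lemma~\ref{lem:barrier}, were suggested by the work of Varadhan--Williams
\cite{VW85} on reflected Brownian motion in a wedge. No probability is used.

\paragraph*{Notation.}
Our convention is $\ddc=\ii\partial\bar\partial$. For a $(1,0)$-form
$\vartheta$ we put $[\vartheta]=\ii\vartheta\wedge\bar\vartheta$. A
quasi-plurisubharmonic function $\varphi$ is \emph{$\omega$-psh} if
$\omega_\varphi\ge0$. Forms are identified with their pullbacks under local
biholomorphisms. Constants $C$ may vary from line to line. They depend on
$(X,\omega)$ and on fixed choices, but not on the potentials or on the
parameters $M,N,R$.

\section{The manifolds and their mass identities}

\subsection{Pluripotential preliminaries}

We use the following known facts.
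\begin{enumerate}
\item[(P1)] The $\omega$-psh functions with $\sup_X\varphi=0$ form a bounded
subset of $L^1(X)$; see \cite[\S1.1]{AGL23}.
\item[(P2)] A bounded $\omega$-psh function $\varphi$ is the decreasing
limit of functions $\varphi_j\in\cH(\omega)$, and
$\int_X\omega_{\varphi_j}^n\to\int_X\omega_\varphi^n$; see
\cite{Dem92,BT82} and \cite[\S1.5]{BGL}. If $\varphi$ is continuous, the
convergence is uniform by Dini's theorem.
\item[(P3)] If $v\le g$ are locally bounded psh functions on an open subset
of $\C^n$, then $\mathbf 1_{\{v=g\}}(\ddc v)^n\le(\ddc g)^n$; see
\cite[\S1.1]{GL22}.
\item[(P4)] If $h$ is bounded and lower semicontinuous on $X$, its
$\omega$-psh envelope $\varphi$ is a bounded $\omega$-psh function,
$\varphi\le h$ almost everywhere, and $\omega_\varphi^n$ is concentrated on
$\{\varphi=h\}$ \cite[Theorem B]{GL22}.
\item[(P5)] For $A_j>0$, the function $g=\max_jA_j\log|z_j|$ satisfies
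$(\ddc g)^n=\pi^nA_1\cdots A_n\delta_0$, and every psh function equal to
$g+O(1)$ near $0$ has the same Monge--Amp\`ere mass at $0$. Two psh
functions on a ball which are equal and locally bounded outside a compact
subset have the same total mass. See \cite[Chapter III, \S\S4--7]{Dem}.
\end{enumerate}

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item[(1)] If $\omega\le A\omega'$ with $A\ge1$, then
$\uvol_M(\omega)\le A^n\,\uvol_M(\omega')$.
\item[(2)] If $f\colon X'\to X$ is an unramified covering of finite degree
$d$, then $\uvol_M(f^*\omega)\le d^n\,\uvol_M(\omega)$.
\item[(3)] If $f\colon X\to Y$ is a surjective holomorphic submersion and one
of the two properties fails on $Y$, then it fails on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace $\varphi$ by $\varphi/A$. For (2), average a potential over
the fibers of $f$, and use $(\sum\theta_j)^n\ge\sum\theta_j^n$ for positive
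$(1,1)$-forms $\theta_j$.

For (3), let $k=\dim Y$ and let $\omega$ be a Hermitian form on $Y$. Choose
a smooth semipositive form $\omega'$ on $X$ whose kernel is a complement of
$\ker\dd f$. For $\varphi\in\cH(\omega)$, the form
$f^*\omega_\varphi+\omega'$ is Hermitian, and
\[
 (f^*\omega_\varphi+\omega')^n
 =\binom nk f^*\omega_\varphi^k\wedge(\omega')^{n-k}.
\]
The fiber integral of $(\omega')^{n-k}$ is a positive continuous function on
$Y$. Hence the mass of $f^*\varphi$ with respect to $f^*\omega+\omega'$ is
uniformly comparable to the mass of $\varphi$.
\end{proof}

\subsection{Submanifolds of Hopf manifolds}\label{sec:hopf}

Every Hopf manifold has a finite unramified cover
$(\C^m\setminus\{0\})/\langle\gamma\rangle$, where $\gamma$ is an
automorphism of $\C^m$ fixing $0$ and $\gamma^k\to0$ locally uniformly as
$k\to+\infty$. By the Poincar\'e--Dulac theorem we may assume that
\begin{equation}\label{eq:PD}
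 z_j\circ\gamma=\lambda_jz_j+P_j(z_1,\dots,z_{j-1}),\qquad0<|\lambda_j|<1,
\end{equation}
with polynomials $P_j$ vanishing at $0$. See \cite{Has93},
\cite[Appendix]{RR88} and the summary in \cite[\S2]{IO25}. By
Lemma~\ref{lem:transfer}(2), it suffices to prove the lower bound of
Theorem~\ref{thm:hopf} for a connected submanifold $X$ of such a quotient.
Let $\widetilde X\subset\C^m\setminus\{0\}$ be its preimage.

Choose $\chi_0\in C_c^\infty(\C^m\setminus\{0\})$ with
$\sum_{k\in\Z}\chi_0\circ\gamma^k=1$, and put
$t=\sum_{k\in\Z}k\,\chi_0\circ\gamma^k$. Then $t$ is a smooth proper
function on $\C^m\setminus\{0\}$ with $t\circ\gamma=t-1$. One has $z\to0$ as
$t(z)\to-\infty$, and $|z|\to\infty$ as $t(z)\to+\infty$.

\begin{lemma}\label{lem:eigen}
There are a holomorphic function $f$ on $\widetilde X$, a number $\lambda$
with $a:=-\log|\lambda|>0$, and a point $p\in\widetilde X$ such that
\[
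 f\circ\gamma=\lambda f,\quad|f|\le C\ee^{at},\quad f(p)=1,\quad
 \dd f(p)\ne0,\quad|\gamma^kp|\le\tfrac18\ \text{ for all }k\ge0.
\]
\end{lemma}

\begin{proof}
Let $j$ be the least index such that $f=z_j|_{\widetilde X}$ is not
identically zero. By \eqref{eq:PD}, $f\circ\gamma=\lambda f$ with
$\lambda=\lambda_j$. So $|f|\ee^{-at}$ descends to $X$ and is bounded.

Suppose that $f$ is a nonzero constant on a component $W$ of $\widetilde X$.
As $W$ maps onto $X$, the function $|f|\ee^{-at}$ has no zero on $X$, and
therefore $t$ is bounded on $W$. Then $W$ is a compact submanifold of $\C^m$
of positive dimension, which is impossible. Hence there is $p$ with
$f(p)\ne0$ and $\dd f(p)\ne0$. Replace $p$ by $\gamma^kp$ with $k$ large,
and rescale $f$.
\end{proof}

\subsection{The upper bound on Vaisman manifolds}

A compact Vaisman manifold, which by convention is not K\"ahler, carries a
closed real $1$-form, written locally as $\dd u$, such that
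\begin{equation}\label{eq:vaisman}
 \alpha:=\ddc u\ge0,\qquad\beta:=[\partial u],\qquad\omega:=\alpha+\beta>0;
\end{equation}
see \cite{OV24}. Nothing else about Vaisman metrics will be used. On the
threefold of \cite{XZ26} one takes $u=\log|z|^2$.

\begin{lemma}\label{lem:upper}
If $n\ge3$ and \eqref{eq:vaisman} holds, then
$\uvol_M(\omega)\le CM^{(n-2)/2}$ for $M\ge1$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cH(\omega)$ satisfy $\sup\varphi=0$ and $\varphi\ge-M$. The
forms $\alpha$ and $\alpha_\varphi=\alpha+\ddc\varphi$ are $\dd$-exact. In
particular $\alpha^n=0$, since it is nonnegative with zero integral. We have
\[
 \partial\beta=-\partial u\wedge\alpha,\qquad\ddc\beta=-\alpha^2,\qquad
 \partial u\wedge\beta=0,\qquad
 \omega_\varphi^k=\alpha_\varphi^k+k\beta\wedge\alpha_\varphi^{k-1}.
\]
For $0\le k\le n-1$ set
\[
 T_k=\omega_\varphi^k\wedge\alpha^{n-1-k}\ge0,\qquad
 I_k=\int_X\beta\wedge T_k,\qquad J_k=\int_X[\partial\varphi]\wedge T_k.
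\]
Exactness gives $\int_X\omega_\varphi\wedge T_k=(k+1)I_k$, so the mass of
$\varphi$ is $nI_{n-1}$. We show by induction that $I_k\le CM^{(k-1)/2}$ for
$1\le k\le n-1$. First, $I_1=I_0-\int_X\varphi\,\alpha^n=I_0$ does not
depend on $\varphi$.

Let $1\le k\le n-2$. Stokes' theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Istep}
 I_{k+1}-I_k
 =\int_X\beta\wedge\ddc\varphi\wedge\alpha_\varphi^k\wedge\alpha^{n-2-k}
 =\int_X\ii\partial u\wedge\bar\partial\varphi\wedge T_k\le(I_kJ_k)^{1/2}.
\end{equation}
Moreover
\[
 \ddc T_k=-k\,\alpha_\varphi^{k-1}\wedge\alpha^{n+1-k}
 =-k\,\omega_\varphi^{k-1}\wedge\alpha^{n+1-k}+k(k-1)\,\beta\wedge T_{k-2},
\]
where the last term is absent for $k=1$. Therefore
\[
 J_k=\int_X(-\varphi)\,\ddc\varphi\wedge T_k+\frac12\int_X\varphi^2\,\ddc T_k
 \le(k+1)MI_k+\binom k2\int_X\varphi^2\,\beta\wedge T_{k-2}.
\]
For $k=2$ the last integral is at most $CM$, by $\varphi^2\le M|\varphi|$
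and (P1). For $k\ge3$ it is at most $M^2I_{k-2}\le CM^{(k+1)/2}$. In all
cases $J_k\le CM^{(k+1)/2}$, and \eqref{eq:Istep} yields
$I_{k+1}\le CM^{k/2}$.
\end{proof}

\subsection{The elliptic fibrations and the energy}\label{sec:elliptic}

Let $X$ be one of the threefolds of Theorem~\ref{thm:three}. There is a
local biholomorphism $\Pi\colon\C^3\to X$, in coordinates
$(\xi,w)=(\xi_1,\xi_2,w)$. For the Iwasawa manifold it is the quotient map.
For $X(a_1,a_2)$ it sends $(\xi,w)$ to the class of
$((1,\xi_1),(1,\xi_2),w)$, and it identifies $\C^2\times E$ with a dense
open subset of $X$. The standard form is
\begin{equation}\label{eq:omega}
 \omega=\alpha_1+\alpha_2+\beta,\qquad\beta=[\vartheta],\qquad
 \vartheta=\dd w+\nu,
\end{equation}
where, with $u_j=\log(1+|\xi_j|^2)$,
\[
 \begin{array}{lll}
 \alpha_j=\ddc u_j,&\nu=a_1\partial u_1+a_2\partial u_2&
 \text{on }X(a_1,a_2),\\[2pt]
 \alpha_j=[\dd\xi_j],&\nu=-\xi_1\,\dd\xi_2&
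 \text{on the Iwasawa manifold.}
 \end{array}
\]
These forms are globally defined. In the first case the $\alpha_j$ are
pullbacks of Fubini--Study forms, and $\vartheta$ descends from
$\dd w+a_1\partial\log|z|^2+a_2\partial\log|z'|^2$. In the second case
$\alpha_j$ and $\vartheta$ are invariant under the deck group.

Put $\kappa=\re(a_1\bar a_2)$ in the first case and $\kappa=-1/2$ in the
second. The fiberwise energy of a smooth function is
\[
 \cE(\varphi)=\int_X[\partial\varphi]\wedge\alpha_1\wedge\alpha_2
 =\int_X|\varphi_w|^2\,\beta\wedge\alpha_1\wedge\alpha_2.
\]

\begin{lemma}\label{lem:mass}
Every smooth real function $\varphi$ on $X$ satisfies
$\int_X\omega_\varphi^3=v_0+6\kappa\,\cE(\varphi)$.
\end{lemma}

\begin{proof}
In the first case $\partial\vartheta=0$ and
$\bar\partial\vartheta=\ii(a_1\alpha_1+a_2\alpha_2)$. In the second,
$\partial\vartheta=-\dd\xi_1\wedge\dd\xi_2$ and $\bar\partial\vartheta=0$.
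In both cases
\[
 \ddc\omega=\partial\vartheta\wedge\overline{\partial\vartheta}
 -\bar\partial\vartheta\wedge\overline{\bar\partial\vartheta}
 =-2\kappa\,\alpha_1\wedge\alpha_2,\qquad
 \ddc(\omega^2)=2(\alpha_1+\alpha_2)\wedge\ddc\omega=0.
\]
Expanding $\omega_\varphi^3$ and integrating by parts, we obtain
\[
 \int_X\omega_\varphi^3-v_0=3\int_X\omega\wedge(\ddc\varphi)^2
 =-3\int_X[\partial\varphi]\wedge\ddc\omega=6\kappa\,\cE(\varphi).\qedhere
\]
\end{proof}

On $X(a_1,a_2)$ with $\kappa\ne0$ we also use
\[
 x_j=|a_j|u_j,\qquad\varepsilon_j=a_j/|a_j|,\qquad
 b=\re(\varepsilon_1\bar\varepsilon_2)\in[-1,1].
\]
The number $b$ has the sign of $\kappa$, and $x=(x_1,x_2)$ is a proper map
from $\C^2$ to the quadrant $[0,\infty)^2$. For a smooth function $F$ on the
quadrant, with derivatives $F_j$ and $F_{jk}$,
\begin{equation}\label{eq:chain}
 \ddc F(x)=\sum_j|a_j|F_j\,\alpha_j
 +\sum_{j,k}F_{jk}\,\ii\partial x_j\wedge\bar\partial x_k.
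\end{equation}
Also $\nu=\varepsilon_1\partial x_1+\varepsilon_2\partial x_2$ and
$[\partial x_j]=|a_j\xi_j|^2\alpha_j$. The kernel of
$\varepsilon_1v_1+\varepsilon_2v_2$ is spanned by
$(\bar\varepsilon_1,-\bar\varepsilon_2)$. On this vector the Hermitian form
$\sum F_{jk}v_j\bar v_k$ takes the value
\begin{equation}\label{eq:L}
 LF:=F_{11}-2bF_{12}+F_{22}.
\end{equation}

\section{Extremal functions of thin polydiscs}

\subsection{The mass and the slopes}

In this subsection $(X,\omega)$ is any compact Hermitian $n$-fold. Let
$U\subset\C^n$ be an open polydisc centered at $0$, let $\Pi\colon U\to X$
be a local biholomorphism, and let $\rho\in C^\infty(U)$ satisfy
$\ddc\rho\ge\Pi^*\omega$. For $s\in\R^n$ such that
$P_s=\{|z_j|\le\ee^{s_j}\text{ for all }j\}$ lies in $U$, and for
$\omega$-psh $\varphi$, set
\[
 m_\varphi(s)=\sup_{P_s}(\varphi\circ\Pi+\rho).
\]
This function is convex, and nondecreasing in each variable. We write
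$\partial_j^+m_\varphi$ for its right partial derivatives and $\mathbf e_j$
for the standard basis of $\R^n$.

\begin{lemma}\label{lem:polydisc}
For each such $s$ there is a bounded $\omega$-psh function $\varphi$ with
$\sup_X\varphi=0$ and
\[
 \int_X\omega_\varphi^n\le(n\pi)^n\prod_{j=1}^n\partial_j^+m_\varphi(s).
\]
\end{lemma}

\begin{proof}
Neither side changes when a constant is added to $\varphi$, so we may ignore
the normalization. Let $T\ge\sup_{P_s}|\rho|$. Define
$h(y)=\min\{-\rho(z):z\in P_s,\ \Pi(z)=y\}$ for $y\in\Pi(P_s)$, and $h=T$
elsewhere. This function is bounded and lower semicontinuous. Let $\varphi$
be its envelope, as in (P4), and put $v=\varphi\circ\Pi+\rho$.

The psh function $v$ is nonpositive almost everywhere on $P_s$, hence on the
interior of $P_s$. By continuity of $m_\varphi$ we get $m_\varphi(s)\le0$.
Now (P1) bounds $\sup_X\varphi$ from above independently of $T$. So for
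large $T$ the contact set $\{\varphi=h\}$ is contained in $\Pi(Z)$, where
$Z=P_s\cap\{v=0\}$. It follows that
\[
 \int_X\omega_\varphi^n\le\int_Z\Pi^*\omega_\varphi^n\le\int_Z(\ddc v)^n.
\]

Take $A_j>\partial_j^+m_\varphi(s)$, and put
$t_j(z)=\log^+(\ee^{-s_j}|z_j|)$ and $g=n\max_jA_jt_j$. For $z$ near $P_s$
the $t_j$ are small, and convexity gives
\[
 v(z)\le m_\varphi\Bigl(s+\sum_jt_j\mathbf e_j\Bigr)
 \le\frac1n\sum_jm_\varphi(s+nt_j\mathbf e_j)\le\sum_jA_jt_j\le g(z).
\]
On $Z$ we have $v=g=0$. By (P3) and (P5),
\[
 \int_Z(\ddc v)^n\le\int_{\C^n}(\ddc g)^n=(n\pi)^nA_1\cdots A_n.
\]
Let $A_j$ decrease to $\partial_j^+m_\varphi(s)$.
\end{proof}

\subsection{The fiber direction}

For the rest of this section $X$ is a threefold of \S\ref{sec:elliptic} with
$\kappa<0$. We write $D_r=\{\xi\in\C^2:|\xi_1|,|\xi_2|\le r\}$.

\begin{lemma}\label{lem:fiber}
If $\varphi$ is bounded and $\omega$-psh with $\sup_X\varphi=0$, then
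\[
 \sup\bigl\{\varphi\circ\Pi(\xi,w):\xi\in D_1,\ |w|\le\ee^{-N^2}\bigr\}
 \ge-CN\qquad\text{for all }N\ge1.
\]
\end{lemma}

\begin{proof}
Suprema over compact sets converge along decreasing sequences of upper
semicontinuous functions. By (P2) we may therefore assume
$\varphi\in\cH(\omega)$. The mass of $\varphi$ is positive and $\kappa<0$,
so Lemma~\ref{lem:mass} gives $\cE(\varphi)\le C$.

Let $\Gamma(s)$ be the mean of $\varphi\circ\Pi$ over
$D_1\times\{|w|=\ee^s\}$. The map $\Pi$ has bounded multiplicity on
$D_1\times\{|w|\le\ee\}$. Using polar coordinates in $w$, and (P1) for the
second inequality, we get
\[
 \int_{-\infty}^1\Gamma'(s)^2\,\dd s\le C\cE(\varphi)\le C,\qquad
 \int_0^1|\Gamma(s)|\,\dd s\le C.
\]
Thus $\Gamma(s_0)\ge-C$ for some $s_0\in[0,1]$. The Cauchy--Schwarz
inequality on $[-N^2,s_0]$ gives $\Gamma(-N^2)\ge-CN$.
\end{proof}

\subsection{The base directions}

\begin{lemma}\label{lem:barrier}
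Let $-1\le b<0$. There are $\mu\in(0,1)$ and a smooth positive function $q$
on $[0,\infty)^2\setminus\{0\}$, homogeneous of degree $\mu$, such that
$Lq<0$ everywhere and $q_j<0$ on $\{x_j=0\}$ for $j=1,2$.
\end{lemma}

\begin{proof}
In the variables $s=x_1+x_2$ and $y=x_1-x_2$ the quadrant is $|y|\le s$, and
\[
 L=2(1-b)(\partial_s^2+\theta\,\partial_y^2),\qquad
 \theta=\frac{1+b}{1-b}\in[0,1).
\]
Choose $k\in(1,2]$ with $k\theta\le1$, and put
\[
 d=\tfrac3{10}(k-1),\qquad\ell=\tfrac12\log(s^2+ky^2)+d\log s.
\]
When $ky^2\ge s^2$ we have $(s^2+ky^2)^2\ge4s^4$ and
$ky^2-s^2\le(k-1)s^2$. Hence, on the whole punctured quadrant,
\[
 (\partial_s^2+\theta\,\partial_y^2)\ell
 =(1-k\theta)\frac{ky^2-s^2}{(s^2+ky^2)^2}-\frac d{s^2}
 \le\frac1{s^2}\Bigl(\frac{k-1}4-d\Bigr)<0.
\]
On $\{x_j=0\}$ one finds $\ell_j=s^{-1}\bigl(d-\frac{k-1}{k+1}\bigr)<0$,
because $k+1\le3$.

For $\epsilon>0$ the function $q=\ee^{\epsilon\ell}$ is homogeneous of
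degree $\mu=\epsilon(1+d)$, and
\[
 Lq=\epsilon q\bigl(L\ell+\epsilon(\ell_1^2-2b\ell_1\ell_2+\ell_2^2)\bigr).
\]
Both terms in the outer bracket are homogeneous of degree $-2$. So $Lq<0$
and $\mu<1$ once $\epsilon$ is small.
\end{proof}

The restriction of $\Pi^*\omega$ to any slice $\C^2\times\{w\}$ is
$\omega_0=\alpha_1+\alpha_2+[\nu]$. For a function $f$ on $\C^2$, let
$S_f(r_1,r_2)$ be its supremum over $\{|\xi_1|\le r_1,\ |\xi_2|\le r_2\}$.

\begin{lemma}\label{lem:base}
There are $r\ge1$ and $N_0,C>0$ with the following property. Let
$N\ge N_0$, and let $f\le0$ be a bounded $\omega_0$-psh function on $\C^2$
with $S_f(r,r)\ge-N$. In the Iwasawa case, assume that $f$ is
$\Z[\ii]$-periodic in $\xi_2$. Then the increments
\[
 \Delta_1=S_f(\ee r,r)-S_f(r,r),\qquad\Delta_2=S_f(r,\ee r)-S_f(r,r)
\]
satisfy $(1+\Delta_1)(1+\Delta_2)\le CN/\log N$.
\end{lemma}

\begin{proof}
\emph{The Iwasawa manifold.} Take $r=1$. The unit disc contains a
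fundamental domain of $\Z[\ii]$, so $\Delta_2=0$. The form $\nu$ vanishes on
the lines $\xi_2=\text{const}$, so $F=f+|\xi_1|^2$ is subharmonic on them.
Hence $m(s)=S_F(\ee^s,1)$ is convex. As $m(0)\ge-N$ and
$m(\frac12\log N)\le N$, we obtain
$\Delta_1\le m(1)-m(0)+1\le4N/\log N+1$.

\smallskip
\emph{The bundles $X(a_1,a_2)$.} Take $q$ and $\mu$ from
Lemma~\ref{lem:barrier}. By homogeneity there is $c\in(0,1)$ such that
\[
 q\ge c|x|^\mu,\qquad Lq\le-c|x|^{\mu-2},\qquad
 q_j\le-c|x|^{\mu-1}\ \text{ where }x_j\le c|x|.
\]
Fix $A\ge1/c$ with $cA|a_j|>1$ for $j=1,2$. Put $K=AN^{1-\mu}\ge1$ and
$B=Kq(x)$. Then
\begin{equation}\label{eq:edge}
 1+K|a_j|q_j<0\qquad\text{if }0<|x|\le N\text{ and }x_j\le c|x|.
\end{equation}

We claim that there is $T_0\ge1$, independent of $N$, such that
$\omega_0+\ddc B$ has a negative eigenvalue at every point with
$T_0\le|x|\le N$. If $\xi_j=0$, then $\partial x_1$, $\partial x_2$ and
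$\nu$ vanish on $\partial/\partial\xi_j$. This vector is then a negative
direction, by \eqref{eq:chain} and \eqref{eq:edge}. If $\xi_1\xi_2\ne0$,
take the vector on which $(\partial x_1,\partial x_2)$ equals
$(\bar\varepsilon_1,-\bar\varepsilon_2)$. It lies in $\ker\nu$, and the
value of $\omega_0+\ddc B$ on it is
\[
 K\,Lq+\sum_{j=1}^2\frac{1+K|a_j|q_j}{|a_j\xi_j|^2}.
\]
If $x_j\le c|x|$, the $j$-th summand is negative by \eqref{eq:edge}.
Otherwise it is at most $CK\ee^{-|x|/C}$, since
$|\xi_j|^2=\ee^{x_j/|a_j|}-1$ and $q_j$ is bounded on $\{|x|\ge1\}$. The
value is thus at most $K(-c|x|^{\mu-2}+C\ee^{-|x|/C})$, and the claim
follows.

At a local maximum of $f-B$ one has $\omega_0+\ddc B\ge0$, because $f$ is
$\omega_0$-psh. So the maximum of $f-B$ on the compact set
$\{T_0\le|x|\le N\}\subset\C^2$ is attained where $|x|=T_0$ or $|x|=N$.
Choose $r\ge1$ with $\{|x|\le T_0\}\subset D_r$. Where $|x|=T_0$ we have
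$f-B\le S_f(r,r)$. Where $|x|=N$ we have $f-B\le-cAN\le-N\le S_f(r,r)$.
Therefore
\begin{equation}\label{eq:growth}
 f\le S_f(r,r)+CN^{1-\mu}|x|^\mu\qquad\text{on }\{|x|\le N\}.
\end{equation}

Since $[\nu]\le2[\partial x_1]+2[\partial x_2]\le\ddc|x|^2$, the function
$F=f+u_1+u_2+|x|^2$ is psh. So $m(s)=S_F(\ee^sr,\ee^sr)-S_f(r,r)$ is convex,
and $m(0)\le C$. Put $T=N^{(1-\mu)/(2-\mu)}$, so that
$N^{1-\mu}T^\mu=T^2$. On $D_{\ee^Tr}$ we have $|x|\le CT\le N$ for large
$N$, and \eqref{eq:growth} gives $m(T)\le CT^2$. By convexity,
$\Delta_j\le m(1)\le CT$ for $j=1,2$. Finally,
$T^2=N^{1-\mu/(2-\mu)}\le CN/\log N$.
\end{proof}

\section{Proof of the main theorems}

The main results reduce to three constructions.

\begin{proposition}\label{prop:pole}
Let $X$ be as in \S\ref{sec:hopf}, with a Hermitian form $\omega$. For every
large integer $R$ there is a continuous $\omega$-psh function $\varphi$ such
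that
\[
 -CR^2\le\varphi\le0,\qquad\int_X\omega_\varphi^n\ge C^{-1}R^{n-2}.
\]
\end{proposition}

\begin{proposition}\label{prop:energy}
On $X(a_1,a_2)$ with $\kappa>0$, the energy $\cE$ is unbounded on
$\cH(\omega)$.
\end{proposition}

\begin{proposition}\label{prop:zero}
On a threefold of \S\ref{sec:elliptic} with $\kappa<0$, one has
$\lvol(\omega)=0$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:hopf} and~\ref{thm:three} assuming
the propositions]
For large $M$, apply Proposition~\ref{prop:pole} with $R$ the integer part of
a small fixed multiple of $\sqrt M$, and approximate uniformly by (P2). For
bounded $M$, use $\varphi=0$. This proves the lower bound in
Theorem~\ref{thm:hopf}. The upper bound follows from Lemmas~\ref{lem:upper}
and~\ref{lem:transfer}(1).

By Lemma~\ref{lem:mass}, the interval $\cM(\omega)$ has minimum $v_0$ if
$\kappa\ge0$ and maximum $v_0$ if $\kappa\le0$. When $\kappa\neq0$,
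Propositions~\ref{prop:energy} and~\ref{prop:zero} give its other endpoint.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose $a_1a_2\ne0$. The map sending $(z,z')$ to the class of $(z,z',0)$ is
a surjective holomorphic submersion
$(\C^2\setminus\{0\})^2\to X(a_1,a_2)$. Indeed, on the fibers over
$\PP^1\times\PP^1$ it is a translate of the homomorphism
\[
 (\C^*)^2\longrightarrow E,\qquad(s_1,s_2)\longmapsto a_1\log s_1+a_2\log s_2.
\]

(1) Take $\Lambda=\Z+2\pi\ii\Z$ and $(a_1,a_2)=(1,\pm1)$. The map descends
to submersions $S\times S\to X(1,1)$ and $S\times S\to X(1,-1)$. By
Theorem~\ref{thm:three} and Lemma~\ref{lem:transfer}(3), both properties
fail on $S\times S\times\PP^{n-4}$. They do not depend on $\omega$, and
$\cM(\omega)$ is an interval, so $\cM(\omega)=(0,+\infty)$.

(2) Take $\Lambda=2\pi\ii(\Z+\tau\Z)$ and $(a_1,a_2)=(-\tau,1)$. The kernel
of the homomorphism is $\{(\ee^s,\ee^{\tau s}):s\in\C\}$. Hence
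$X_\tau\simeq X(-\tau,1)$, for which $\kappa=-\re\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pole}]
Take $f,\lambda,a,p$ from Lemma~\ref{lem:eigen}. Fix $T\ge1$ such that
$|z|\le1/8$ and $|f|\le1/2$ on $\{t\le-T\}$, and $|z|\ge1$ on $\{t\ge T\}$.
Fix $\delta\in(0,1)$ so small that the discs
$\lambda^k\{\zeta\in\C:|\zeta-1|\le\delta\}$, $k\in\Z$, are pairwise
disjoint. Then each $\gamma$-orbit meets $\{|f-1|\le\delta\}$ at most once.

\smallskip
\emph{Step 1.} We define two functions on $\widetilde X$. Let
$\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-T-1]$ and to
$1$ on $[-T,\infty)$. Put
\[
 g=\chi(t)\bigl(\log|f-1|-at-C_0\bigr),
\]
with $C_0$ so large that the bracket is negative on $\{t\ge-T-1\}$. The form
$\ddc t$ descends to $X$, and $g$ is smooth near the compact set
$\{-T-1\le t\le-T\}$. Hence $g\le0$ and $\ddc g\ge-C\omega$.

Let $\theta\colon\C^m\to[0,1]$ be smooth, equal to $1$ on $\{|z|\le1/4\}$
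and supported in $\{|z|<1/2\}$. Put
\[
 \psi(z)=\sum_{k=0}^{R-1}\theta(\gamma^kz)\log|\gamma^kz-\gamma^kp|.
\]
Uniformly for $|y|\le1/8$, the function $\theta(z)\log|z-y|$ is nonpositive
and $C\omega$-psh on $\widetilde X$. It is psh outside the shell
$\{1/4\le|z|\le1/2\}$. Every orbit meets this shell a bounded number of
times, and $\omega$ is $\gamma$-invariant. Thus $\psi\le0$ and
$\ddc\psi\ge-C\omega$, with $C$ independent of $R$. Moreover
\begin{equation}\label{eq:psi}
 \psi=0\ \text{ on }\{t\ge R+T\},\qquad
 \psi\le-1\ \text{ on }\{t\le R-T-1\}.
\end{equation}
For the second assertion, note that the term $k=R-1$ is at most $\log(1/4)$.

\smallskip
\emph{Step 2.} Set
\[
 \eta=\frac1{2aR},\qquad v=\max(\eta g,\psi),\qquad
 V=\sum_{k\in\Z}v\circ\gamma^k.
\]
The function $v$ is nonpositive and $C\omega$-psh, and it vanishes outside
$\{-T-1\le t\le R+T\}$. So the sum is locally finite, and $V$ descends to
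$X$.

Suppose that $t\le R-T-1$ and $\psi\ge\eta g$ at some point. By
\eqref{eq:psi}, $g\le-2aR$ there. The bracket in the definition of $g$ is
then also at most $-2aR$, whence $|f-1|\le\ee^{C_0-aR}<\delta$ for large
$R$. Consequently, off the closed set
\[
 \Sigma=\{|t-R|\le T+1\}\cup\{|f-1|\le\delta\},
\]
the function $v$ is locally equal to $\eta g$ or to $0$. Every orbit meets
$\Sigma$ at most $C$ times. Near a given point, therefore, at most $R+C$
terms of $V$ are nonzero. All but $C$ of them are $C\eta\omega$-psh, and the
remaining ones are $C\omega$-psh. This proves
\begin{equation}\label{eq:Vpsh}
 \ddc V\ge-C_1\omega,\qquad\text{with }C_1\text{ independent of }R.
\end{equation}

\smallskip
\emph{Step 3.} We describe the pole of $V$ and bound $V$ away from it.
Choose coordinates $\zeta$ on $\widetilde X$, centered at $p$, with
$\zeta_1=f-1$. Let $B$ be a small coordinate ball whose closure injects into
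$X$. The function $v$ is finite and continuous off $p$, so $V-v$ is bounded
on $B$. Each $\gamma^k$ is an automorphism, so $\psi=R\log|\zeta|+O(1)$ near
$p$. Hence, near $p$,
\begin{equation}\label{eq:pole}
 V=\max\bigl(\eta\log|\zeta_1|,\ R\log|\zeta_2|,\dots,R\log|\zeta_n|\bigr)
 +O(1).
\end{equation}
The bounded terms here may depend on $R$.

Fix $r\in(0,|p|)$ such that $K=\widetilde X\cap\{|z-p|\le r\}$ is contained
in $B$, and regard $K\subset B$ also as subsets of $X$. Let $A\ge1$ be a
Lipschitz constant of $\gamma^{-1}$ on the unit ball of $\C^m$. If
$|\gamma^kz-\gamma^kp|\le rA^{-k}$, then descending induction gives
$|\gamma^jz-\gamma^jp|\le rA^{-j}$ for $0\le j\le k$, all the points
involved staying in the unit ball. In particular $z\in K$. Thus for
$z\in\widetilde X\setminus K$,
\[
 v(z)\ge\psi(z)\ge R\log(rA^{-R})\ge-CR^2.
\]
Now consider the lifts of a point of $X\setminus K$. At most one of them
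satisfies $|f-1|\le\delta$, and for it we use the last bound. Among the
others, at most $R+C$ lie in $\{-T-1\le t\le R+T\}$, and there
$v\ge\eta g\ge-C$. Therefore $V\ge-C_2R^2$ on $X\setminus K$, with $C_2$
independent of $R$.

\smallskip
\emph{Step 4.} The function $W=\max(V,-C_2R^2)$ is continuous and
$C_1\omega$-psh, and it equals $V$ outside $K$. Choose a multiple $\rho$ of
$|\zeta|^2$ and a constant $C_3$ with $C_1\omega\le\ddc\rho\le C_3\omega$ on
$B$. By \eqref{eq:Vpsh}, \eqref{eq:pole} and (P5),
\[
 \int_X(C_3\omega+\ddc W)^n\ge\int_B\bigl(\ddc(\rho+W)\bigr)^n
 =\int_B\bigl(\ddc(\rho+V)\bigr)^n\ge\pi^n\eta R^{n-1}
 =\frac{\pi^n}{2a}R^{n-2}.
\]
The function $\varphi=W/C_3$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Here $0<b\le1$. We first fix $\delta\in(0,\ee^{-3})$ and then take $R$ large
in terms of $\delta$. Constants $C$ depend on neither. On $\C^2\times E$ put
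\[
 \sigma=[\partial x_1]+[\partial x_2],\qquad\Omega=\omega+R^{-1}\sigma.
\]
From $\vartheta=\dd w+\nu$ we get
\begin{equation}\label{eq:compare}
 [\nu]\le2\beta+2[\dd w],\qquad[\dd w]\le2\beta+4\sigma.
\end{equation}

\smallskip
\emph{Step 1.} On the quadrant let $Q=x_1^2+2bx_1x_2+x_2^2$. Since $b>0$, we
have $Q\ge|x|^2$ and $Q_j\ge0$. Direct calculation gives $LQ=4(1-b^2)$ and
$Q_1^2-2bQ_1Q_2+Q_2^2=4(1-b^2)Q$, so that
\begin{equation}\label{eq:Llog}
 L\log(Q+\delta)=\frac{4(1-b^2)\delta}{(Q+\delta)^2}\ge0.
\end{equation}
Fix a smooth nondecreasing $\chi$ with $\chi(s)=s$ for $s\le-1$ and
$\chi(s)=0$ for $s\ge0$. Put $\Psi=\chi(\log(Q+\delta))$. Then $\Psi\le0$,
$\Psi_j\ge0$, $\Psi(0)=\log\delta$, and $\Psi$ is supported in $[0,1]^2$.

On $\{\Psi\ge-2\}$ we have $Q+\delta\ge\ee^{-2}$, so the Hessian of $\Psi$
is bounded there independently of $\delta$. On the compact set
$\{\Psi\le-2\}$, the Hermitian form $\sum\Psi_{jk}v_j\bar v_k+|v|^2$ is
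positive on the kernel of $\varepsilon_1v_1+\varepsilon_2v_2$, by
\eqref{eq:L} and \eqref{eq:Llog}. It therefore becomes positive on $\C^2$
after adding $K|\varepsilon_1v_1+\varepsilon_2v_2|^2$, for some
$K=K(\delta)>0$. By \eqref{eq:chain} and $\Psi_j\ge0$, the function
$\psi=R\Psi(x/R)$ satisfies
\begin{equation}\label{eq:ddcpsi}
 \ddc\psi\ge-\frac CR\sigma-\frac KR\mathbf 1_{\{\psi\le-2R\}}[\nu].
\end{equation}

\smallskip
\emph{Step 2.} We cancel the last term near $w=0$. By solving a Laplace
equation on $E$, choose $h\in C^\infty(E,\R)$ with $\ddc h\ge-[\dd w]$ on
$E$ and $\ddc h\ge2K[\dd w]$ on an open neighborhood $O$ of $0$. Fix a
smooth function $\Theta$ from the quadrant to $[0,1]$, equal to $1$ near
$[0,1]^2$ and supported in $[0,2)^2$. Put $H=R^{-1}\Theta(x/R)h(w)$. Each
derivative falling on $\Theta$ brings another factor $R^{-1}$. Using
\eqref{eq:chain} and \eqref{eq:compare}, we obtain for large $R$
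\begin{equation}\label{eq:H}
 \ddc H\ge\frac1R\Theta(x/R)\,\ddc h-\frac1R(\omega+\sigma)\ge-C\Omega.
\end{equation}

Fix a function $G\le-1$ on $E$, smooth off $0$, such that $G-\log|w|$ is
smooth near $0$. Then $\ddc G\ge-C[\dd w]$. Define
\[
 W=H+\max(G/R,\psi).
\]
By \eqref{eq:compare} and \eqref{eq:H}, the function $H+G/R$ is
$C\Omega$-psh. We claim that $H+\psi$ is $C\Omega$-psh near every point
where $\psi\ge G/R$. If $\psi>-2R$ at that point, this follows from
\eqref{eq:ddcpsi} and \eqref{eq:H}. Otherwise $G\le-2R^2$, so $w\in O$ for
large $R$, and $\Theta(x/R)=1$ nearby. Then, for $R\ge2K$,
\[
 \ddc(H+\psi)\ge\frac{2K}R[\dd w]-\frac KR[\nu]-C\Omega
 \ge-\frac{2K}R\beta-C\Omega\ge-C\Omega.
\]
This proves the claim, so $W$ is continuous and $C\Omega$-psh. It vanishes
outside the compact set $\{x_1,x_2\le2R\}$, and we extend it by zero to $X$.

\smallskip
\emph{Step 3.} We remove the term $R^{-1}\sigma$. Fix a smooth convex
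function $\Phi$ on $\R$ with $\Phi''\ge1$ on $[0,3]$ and $\Phi=0$ on
$[4,\infty)$. The function $\phi=R\Phi(x_1/R)+R\Phi(x_2/R)$ is smooth on
$\PP^1\times\PP^1$. By \eqref{eq:chain}, $\ddc\phi\ge-C\omega$ on $X$, and
$\ddc\phi\ge-C\omega+R^{-1}\sigma$ near the support of $W$. Hence there are
constants $C_1,C_2$, independent of $\delta$ and $R$, such that
$V=W+C_1\phi$ is $C_2\omega$-psh on $X$.

\smallskip
\emph{Step 4.} On a fiber with $|\xi_1|,|\xi_2|\le1$ we have
\[
 V=\text{const}+R^{-1}\bigl(h+\max(G,-T)\bigr),\qquad
 T=-R^2\Psi(x/R)=R^2\bigl(\log(1/\delta)+o(1)\bigr),
\]
uniformly in $\xi$ as $R\to\infty$. Since
$\int_{\{G>-T\}}[\partial G]=\pi T+O(1)$ and $h$ does not depend on $R$, the
integral $\int_E|V_w|^2[\dd w]$ tends uniformly to $\pi\log(1/\delta)$. Fix
$R$ so large that it exceeds $\log(1/\delta)$ on all these fibers.

By (P2) there are $\varphi_j\in\cH(\omega)$ converging uniformly to $V/C_2$.
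The lower semicontinuity of the Dirichlet integral on each fiber and Fatou's
lemma give $\liminf_j\cE(\varphi_j)\ge C^{-1}\log(1/\delta)$. As $\delta$
can be taken arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Take $r$ from Lemma~\ref{lem:base}. Let
$U=\{|\xi_1|,|\xi_2|<\ee^2r,\ |w|<\ee\}$, and let $\rho$ be a multiple of
$|\xi|^2+|w|^2$ with $\ddc\rho\ge\Pi^*\omega$ on $U$. Then $0\le\rho\le C$ on
$U$. For large $N$, let $\varphi$ be the function given by
Lemma~\ref{lem:polydisc} for
\[
 s=(\log r,\ \log r,\ -N^2).
\]
By Lemma~\ref{lem:fiber} we have $m_\varphi(s)\ge-CN$, while $m_\varphi\le C$
everywhere. Convexity gives
\[
 \partial_3^+m_\varphi(s)
 \le\frac{m_\varphi(s+N^2\mathbf e_3)-m_\varphi(s)}{N^2}\le\frac CN.
\]

For the other two slopes, put
\[
 f(\xi)=\sup\bigl\{\varphi\circ\Pi(\xi,w):|w|\le\ee^{-N^2}\bigr\},
 \qquad\xi\in\C^2.
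\]
This function is bounded, nonpositive and upper semicontinuous. Being a
supremum of $\omega_0$-psh functions, it is $\omega_0$-psh. In the Iwasawa
case it is $\Z[\ii]$-periodic in $\xi_2$, because
$(\xi_1,\xi_2,w)\mapsto(\xi_1,\xi_2+c_2,w)$ is a deck transformation.
Lemma~\ref{lem:fiber} gives $S_f(r,r)\ge-CN$, so Lemma~\ref{lem:base}
applies with $CN$ in place of $N$. For $j=1,2$,
\[
 \partial_j^+m_\varphi(s)\le m_\varphi(s+\mathbf e_j)-m_\varphi(s)
 \le\Delta_j+C.
\]
By (P2) and Lemma~\ref{lem:polydisc} we conclude that
\[
 \lvol(\omega)\le\int_X\omega_\varphi^3
 \le\frac CN(1+\Delta_1)(1+\Delta_2)\le\frac C{\log N}.
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\begin{thebibliography}{Dem92}

\bibitem[AGL23]{AGL23}
D.~Angella, V.~Guedj and C.~H. Lu, \emph{Plurisigned hermitian metrics},
Trans. Amer. Math. Soc. \textbf{376} (2023), 4631--4659.

\bibitem[BT82]{BT82}
E.~Bedford and B.~A. Taylor, \emph{A new capacity for plurisubharmonic
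functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[BGL25]{BGL}
S.~Boucksom, V.~Guedj and C.~H. Lu, \emph{Volumes of Bott--Chern classes},
Peking Math. J. (2025), arXiv:2406.01090.

\bibitem[Dem92]{Dem92}
J.-P. Demailly, \emph{Regularization of closed positive currents and
intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[Dem12]{Dem}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, online
book, 2012.

\bibitem[GL22]{GL22}
V.~Guedj and C.~H. Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on
Monge--Amp\`ere volumes}, Algebr. Geom. \textbf{9} (2022), 688--713.

\bibitem[GZ17]{GZ17}
V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere
equations}, EMS Tracts in Mathematics 26, EMS, Z\"urich, 2017.

\bibitem[Has93]{Has93}
K.~Hasegawa, \emph{Deformations and diffeomorphism types of Hopf manifolds},
Illinois J. Math. \textbf{37} (1993), 643--651.

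\bibitem[IO25]{IO25}
N.~Istrati and A.~Otiman, \emph{On some properties of Hopf manifolds},
arXiv:2503.19562.

\bibitem[OV10]{OV10}
L.~Ornea and M.~Verbitsky, \emph{Locally conformal K\"ahler manifolds with
potential}, Math. Ann. \textbf{348} (2010), 25--33.

\bibitem[OV24]{OV24}
L.~Ornea and M.~Verbitsky, \emph{Principles of locally conformally K\"ahler
geometry}, Progress in Mathematics 354, Birkh\"auser, Cham, 2024.

\bibitem[RR88]{RR88}
J.-P. Rosay and W.~Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$},
Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem[TW10]{TW10}
V.~Tosatti and B.~Weinkove, \emph{The complex Monge--Amp\`ere equation on
compact Hermitian manifolds}, J. Amer. Math. Soc. \textbf{23} (2010),
1187--1195.

\bibitem[VW85]{VW85}
S.~R.~S. Varadhan and R.~J. Williams, \emph{Brownian motion in a wedge with
oblique reflection}, Comm. Pure Appl. Math. \textbf{38} (1985), 405--443.

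\bibitem[XZ26]{XZ26}
M.~Xia and K.~Zhang, \emph{A counterexample to the bounded mass property},
arXiv:2608.21053.

\end{thebibliography}

\end{document}
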